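\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\renewcommand{\injlim}{\varinjlim}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title{Accessibility of the flat topology over a fixed ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

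\begin{abstract}
  We prove that
  the fpqc covers of every ring of cardinality at most~\(\lambda\)
  are closed under \(\kappa\)-filtered colimits
  if and only if \(\kappa\) is \(\lambda^{+}\)-strongly compact.
  For an individual countable ring,
  closure holds either for all~\(\kappa\)
  or exactly for the \(\omega_{1}\)-strongly compact ones.
  When no nonzero prime ideal is idempotent,
  the first alternative is equivalent to coherence.
  Hence, unless an \(\omega_{1}\)-strongly compact cardinal exists,
  the flat topology is already inaccessible
  over a single countable domain.
\end{abstract}

\maketitle

An algebra over a commutative ring~\(A\) is a \emph{cover}
if it maps to a faithfully flat \(A\)-algebra,
that is, if its spectrum covers \(\Spec A\) in the flat topology.
For a regular cardinal~\(\kappa\),
we call~\(A\) \emph{\(\kappa\)-good}
if its covers are closed under \(\kappa\)-filtered colimits of \(A\)-algebras,
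and \emph{good} if it is \(\aleph_{0}\)-good.\footnote{Throughout,
  \(\kappa\) is a regular cardinal,
  \(\lambda\) is an infinite cardinal,
  and filters are proper.}

\begin{example}[Chase, Sabbagh--Eklof]\label{ex:coh}
  Over a coherent ring,
  flat modules are closed under products and ultraproducts
  \cite{Chase60,SabbaghEklof71}.
  This makes coherent rings good;
  see Lemma~\ref{lem:ultra}.
\end{example}

\begin{example}[Makkai--Par\'e, Brooke-Taylor--Rosick\'y]\label{ex:lc}
  Following~\cite{BagariaMagidor14},
  a cardinal is \emph{\(\delta\)-strongly compact}
  if every filter that is complete to that degree
  extends to a \(\delta\)-complete ultrafilter.
  Such cardinals make the closure under subobjects
  of the image of an accessible functor accessible
  \cite{MakkaiPare89,BrookeTaylorRosicky17}.
  The same argument shows that
  \(A\) is \(\kappa\)-good
  when \(\kappa\) is \(\delta\)-strongly compact
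  for some uncountable \(\delta>\lvert A\rvert\);
  see again Lemma~\ref{lem:ultra}.
\end{example}

\begin{example}[Aoki--Burklund]\label{ex:ab}
  For each~\(\kappa\),
  the proof of \cite[Theorem~6]{AokiBurklund26}
  produces a ring of cardinality~\(\kappa\)
  that is not \(\kappa\)-good.
\end{example}

The last example shows that the flat topology on all affine schemes is inaccessible,
but its base ring grows with~\(\kappa\).

\begin{question}\label{q:main}
  Is there one ring that is \(\kappa\)-good for no~\(\kappa\)?
  Which rings have this property?
\end{question}

Theorem~\ref{thm:size} settles the first part:
the large cardinals of Example~\ref{ex:lc} are the only obstacle,
and countable rings suffice
for every~\(\kappa\) that is not \(\omega_{1}\)-strongly compact.
For the second part,
Theorem~\ref{thm:dich} reduces the problem to \(\kappa=\aleph_{0}\),
for countable rings outright
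and for all rings if no inner model has a measurable cardinal.
Theorem~\ref{thm:chase} then gives a converse to Example~\ref{ex:coh},
under a hypothesis on idempotent prime ideals
that we have not been able to remove.
Corollary~\ref{cor:main} combines these results.

We first relate goodness to sheaves.
As in~\cite{AokiBurklund26},
given an accessible presheaf~\(F\) on affine schemes
with values in an accessible \(\infty\)-category,
write \(\tau_{F}\) for the finest finitary topology making it a sheaf.

\begin{lemma}\label{lem:sheaf}
  A ring~\(A\) is \(\kappa\)-good for some~\(\kappa\)
  if and only if there is an accessible flat sheaf~\(F\)
  whose singleton \(\tau_{F}\)-covers of \(\Spec A\)
  are exactly the spectra of the covers of~\(A\).
\end{lemma}

\begin{proof}
  For accessible~\(F\),
  singleton \(\tau_{F}\)-covers of rings
  are closed under \(\kappa\)-filtered colimits
  for some~\(\kappa\) by \cite[Lemma~5]{AokiBurklund26}.
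  This gives one direction.

  Suppose that \(A\) is \(\kappa\)-good.
  Let \(\cE\) be a set of representatives
  of the \(\kappa\)-presentable \(A\)-algebras that are not covers.
  For \(E\in\cE\),
  let \(F_{E}(R)\subset\Hom(A,R)\) consist of the maps
  for which \(E\otimes_{A}R\) is a cover of~\(R\).
  This is the flat sheafification
  of the sieve generated by \(\Spec E\to\Spec A\).
  It is accessible,
  because flat sheafification preserves accessibility~\cite{Waterhouse75}.
  Let \(F\) be the tuple formed by \(\mathbb{G}_{a}\) and all the~\(F_{E}\),
  a flat sheaf with values in a power of the category of sets.

  Let \(A\to B\) be a \(\tau_{F}\)-cover;
  it is injective by descent for~\(\mathbb{G}_{a}\).
  If \(B\) were not a cover,
  it would receive a map from some \(E\in\cE\), by \(\kappa\)-goodness.
  The structure map would lie in \(F_{E}(B)\)
  and descend to an element of \(F_{E}(A)\),
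  which is the identity by injectivity.
  Then \(E\) would be a cover, which it is not.
\end{proof}

By a \emph{relation module} of~\(A\)
we mean the kernel~\(K\) of a linear map \(x\colon A^{n}\to A\).
Thus \(A\) is coherent when all its relation modules are finitely generated.
For \(N\subset A^{n}\) and an \(A\)-algebra~\(C\),
we write \(NC\) for the \(C\)-span of~\(N\) in~\(C^{n}\).
By the equational criterion,
\(C\) is flat if and only if \(\ker(x_{C})=KC\) for all~\(x\).
If \(C\) is faithfully flat and \(N\) is a submodule,
then \(NC\cap A^{n}=N\),
and \((NC:k)=(N:k)C\) for \(k\in A^{n}\).

The next lemma is the ultraproduct argument
of \cite{MakkaiPare89,BrookeTaylorRosicky17} in our setting.

\begin{lemma}\label{lem:ultra}
  A ring~\(A\) is \(\kappa\)-good if it is coherent,
  or if \(\kappa\) is \(\lambda^{+}\)-strongly compact
  and each relation module is generated by at most~\(\lambda\) elements.
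\end{lemma}

\begin{proof}
  Let \(B=\injlim_{i}B_{i}\) be a colimit over a \(\kappa\)-directed poset,
  and let \(B_{i}\to C_{i}\) be maps to faithfully flat algebras.
  The upward cones generate a \(\kappa\)-complete filter.
  Extend it to an ultrafilter~\(U\),
  taken to be \(\lambda^{+}\)-complete in the second case.
  We obtain maps \(B\to\prod_{U}B_{i}\to C\coloneqq\prod_{U}C_{i}\).

  Let \((y_{i})_{i}\) represent an element of \(\ker(x_{C})\).
  For almost all~\(i\)
  we have \(y_{i}\in N_{i}C_{i}\)
  with \(N_{i}\subset\ker(x)\) finitely generated.
  In the first case we may take \(N_{i}=\ker(x)\).
  In the second we may take the~\(N_{i}\)
  from a fixed list of at most~\(\lambda\) submodules.
  Either way \(N_{i}\) is constant on a member of~\(U\),
  so \(C\) is flat.
  A finitely generated proper ideal of~\(A\)
  stays proper in each~\(C_{i}\), and hence in~\(C\).
  So \(C\) is faithfully flat.
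\end{proof}

\begin{theorem}\label{thm:size}
  Every ring of cardinality at most~\(\lambda\) is \(\kappa\)-good
  if and only if \(\kappa\) is \(\lambda^{+}\)-strongly compact.
  More precisely,
  there is a ring~\(A\) of cardinality~\(\lambda\),
  independent of~\(\kappa\),
  with the following property:
  whenever \(\kappa\) is not \(\lambda^{+}\)-strongly compact,
  some \(\kappa\)-filtered colimit of split injections out of~\(A\)
  is not a cover.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:ultra}, we only need to construct~\(A\).
  We modify the ring of~\cite{AokiBurklund26}
  so that it detects an ultrafilter.
  Let \(R\) be the graded \(\mathbb{F}_{2}\)-algebra
  with basis~\(1\) in degree~\(0\),
  \(y_{\alpha}\) and~\(z_{s}\) in degree~\(1\),
  and \(w\) in degree~\(2\),
  where \(\alpha<\lambda\) and \(s\) runs over the finite subsets of~\(\lambda\).
  Its multiplication is commutative and given by
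  \begin{equation*}
    y_{\alpha}y_{\beta}=z_{s}z_{s'}=0,
    \qquad
    y_{\alpha}z_{s}=
    \begin{cases}
      0&\text{if \(\alpha\in s\),}\\
      w&\text{if \(\alpha\notin s\);}
    \end{cases}
  \end{equation*}
  it is associative since \(R\) vanishes in degrees at least~\(3\).
  Put \(I\coloneqq\langle y_{\alpha}\mid\alpha<\lambda\rangle\) and
  \begin{equation*}
    A\coloneqq R[x]/xI[x]=R\oplus\bigoplus_{n\geq1}(R/I)x^{n}.
  \end{equation*}
  Then \(w\neq0\) in~\(A\) and \(\ann_{A}(x)=IA\).

  Let \(G\) be a \(\kappa\)-complete filter on a set~\(X\).
  The algebra \(B\coloneqq\injlim_{J\in G^{\mathrm{op}}}A^{J}\)
  is a \(\kappa\)-filtered colimit of split injections.
  Given a map \(B\to D\) with \(D\) faithfully flat,
  we extend~\(G\) to a \(\lambda^{+}\)-complete ultrafilter.
  For \(J\subset X\),
  let \(e_{J}\in D\) be the image of the characteristic function of~\(J\).
  Since \(w\neq0\) in~\(D\),
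  some prime ideal~\(Q\) contains \(\ann_{D}(w)\).
  The set \(U\coloneqq\{J\mid e_{J}\notin Q\}\)
  is an ultrafilter containing~\(G\).

  Given \(f\colon X\to\lambda\),
  let \(y\in D\) be the image of \((y_{f(i)})_{i\in X}\).
  As \(xy=0\) and \(D\) is flat,
  \(y\) lies in \(\langle y_{\alpha}\mid\alpha\in s\rangle D\)
  for some finite~\(s\).
  Multiplying by~\(z_{s}\) gives
  \begin{equation*}
    0=yz_{s}=e_{X\setminus f^{-1}(s)}\,w,
  \end{equation*}
  so \(f^{-1}(s)\in U\).
  Hence every map \(X\to\lambda\) is constant on a member of~\(U\),
  which means that \(U\) is \(\lambda^{+}\)-complete.
\end{proof}

\begin{remark}\label{rem:global}
  There is a \(\delta\)-strongly compact cardinal for every~\(\delta\)
  if and only if there is a proper class of almost strongly compact cardinals
  \cite[Proposition~2.4]{BrookeTaylorRosicky17}.
  So the first part of Question~\ref{q:main} has a positive answer
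  exactly when this axiom fails.
  Boney--Unger~\cite{BoneyUnger17} showed that the same axiom
  is necessary for the general theorem quoted in Example~\ref{ex:lc}.

  Theorem~\ref{thm:size} also gives the least size of a ring that is not \(\kappa\)-good.
  It is at most~\(\kappa\),
  as \(\kappa\) is never \(\kappa^{+}\)-strongly compact;
  this recovers Example~\ref{ex:ab}.
  It equals~\(\kappa\) when \(\kappa\) is strongly compact.
  It equals~\(\aleph_{0}\) when \(\kappa\) is not \(\omega_{1}\)-strongly compact,
  for instance when no measurable cardinal is at most~\(\kappa\)
  \cite{BagariaMagidor14}.
\end{remark}

To treat an arbitrary ring,
we locate a failure of goodness in a single linear relation.
Call an \(A\)-algebra an \emph{ind-cover}
if every finitely presented \(A\)-algebra mapping to it is a cover.
Ind-covers are the filtered colimits of covers,
and they are closed under filtered colimits.
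For \(y\in B^{n}\) and a finite set \(p\subset A^{n}\), put
\begin{equation*}
  B\langle y,p\rangle\coloneqq
  B[c_{k}\mid k\in p]\Big/\Bigl\langle y-\sum_{k\in p}c_{k}k\Bigr\rangle,
\end{equation*}
where we divide by all \(n\)~coordinates.

\begin{lemma}\label{lem:obs}
  If \(A\) is not good,
  there are \(x\colon A^{n}\to A\),
  an ind-cover~\(B\), and \(y\in\ker(x_{B})\)
  such that \(B\langle y,p\rangle\) is an ind-cover
  for no finite \(p\subset\ker(x)\).
\end{lemma}

\begin{proof}
  Suppose there are no such data, and let \(B\) be an ind-cover.
  Well-order the pairs \((x,y)\) with \(y\in\ker(x_{B})\).
  For each in turn,
  replace the current algebra~\(B'\)
  with an ind-cover of the form \(B'\langle y,p\rangle\),
  taking colimits at limit stages.
  Repeating this process countably many times,
  we map~\(B\) to an ind-cover~\(C\)
  that is flat by the equational criterion.
  If \(a_{1},\dots,a_{r}\) generate a proper ideal of~\(A\),
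  then \(A[c_{1},\dots,c_{r}]/\langle1-\sum_{j}c_{j}a_{j}\rangle\)
  is not a cover, so it does not map to~\(C\).
  Thus \(C\) is faithfully flat and \(B\) is a cover.
  Therefore \(A\) is good.
\end{proof}

Recall that an ultrafilter is \emph{\(\lambda\)-regular}
if it contains a point-finite family of \(\lambda\)~sets.

\begin{theorem}\label{thm:dich}
  Let \(A\) be a ring that is not good,
  and suppose that each of its relation modules
  is generated by at most~\(\lambda\) elements.
  If \(A\) is \(\kappa\)-good,
  then every \(\kappa\)-complete filter
  extends to an ultrafilter that is not \(\lambda\)-regular.
  Consequently:
  \begin{enumerate}
    \item\label{i:ctbl}
      If \(\lambda=\aleph_{0}\),
      then \(A\) is \(\kappa\)-good
      if and only if \(\kappa\) is \(\omega_{1}\)-strongly compact.
    \item\label{i:inner}
      If no inner model has a measurable cardinal,
      then \(A\) is \(\kappa\)-good for no~\(\kappa\).
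  \end{enumerate}
\end{theorem}

\begin{proof}
  Take \(x\), \(B\), and~\(y\) from Lemma~\ref{lem:obs}.
  Let \(P\) be the poset of finite subsets
  of a generating set of \(\ker(x)\) of size at most~\(\lambda\).
  Write \(B\) as a directed colimit of finitely presented algebras~\(B_{j}\),
  with \(y\) coming from compatible elements \(y_{j}\in\ker(x_{B_{j}})\).
  Each~\(B_{j}\) is a cover.
  For \(p\in P\),
  the algebra \(B\langle y,p\rangle=\injlim_{j}B_{j}\langle y_{j},p\rangle\)
  is not an ind-cover.
  So there is an index \(j(p)\) such that the finitely presented algebra
  \begin{equation*}
    E_{p}\coloneqq B_{j(p)}\langle y_{j(p)},p\rangle
  \end{equation*}
  is not a cover.
  For each finite \(\sigma\subset P\),
  choose~\(j\) above all \(j(p)\) with \(p\in\sigma\),
  and map~\(B_{j}\) to a faithfully flat algebra.
  The tensor product~\(C\) of these algebras over all~\(\sigma\)
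  is faithfully flat.
  It comes with elements \(y^{\sigma}\in\ker(x_{C})\)
  and, for \(p\in\sigma\),
  with maps \(B_{j(p)}\to C\) sending \(y_{j(p)}\) to~\(y^{\sigma}\).

  Let \(G\) be a \(\kappa\)-complete filter on a set~\(X\).
  For \(J\in G\) the algebra~\(C^{J}\) maps to~\(C\), so it is a cover.
  By \(\kappa\)-goodness,
  \(\injlim_{J\in G^{\mathrm{op}}}C^{J}\) maps to a faithfully flat algebra~\(D\).
  Define \(e_{J}\in D\) as in the proof of Theorem~\ref{thm:size}.
  For each~\(p\), there is a prime ideal~\(Q_{p}\) of~\(D\)
  such that no \(A\)-algebra map \(E_{p}\to D_{Q_{p}}\) exists.
  Otherwise, being finitely presented,
  \(E_{p}\) would map to \(\prod_{i=1}^{m}D[1/g_{i}]\)
  for some \(g_{1},\dots,g_{m}\) generating the unit ideal,
  and this algebra is faithfully flat.
  Choose an ultrafilter~\(V\) on~\(P\) containing the upward cones, and put
  \begin{equation*}
    U_{p}\coloneqq\{J\subset X\mid e_{J}\notin Q_{p}\},
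    \qquad
    W\coloneqq\bigl\{J\subset X\bigm|\{p\mid J\in U_{p}\}\in V\bigr\}.
  \end{equation*}
  These are ultrafilters containing~\(G\).

  Suppose that \(W\) is \(\lambda\)-regular.
  Since \(\lvert P\rvert\leq\lambda\),
  it contains a point-finite family \((J_{p})_{p\in P}\).
  For each~\(p\), choose \(p'\supset p\) with \(J_{p}\in U_{p'}\).
  For \(i\in X\), the set \(\sigma(i)\coloneqq\{p'\mid i\in J_{p}\}\) is finite.
  Let \(\eta\in D^{n}\) be the image of \((y^{\sigma(i)})_{i\in X}\).
  As \(\eta\in\ker(x_{D})\) and \(D\) is flat,
  we have \(\eta\in pD\subset p'D\) for some \(p\in P\).
  Now \(p'\in\sigma(i)\) for all \(i\in J_{p}\),
  and \(e_{J_{p}}\) becomes~\(1\) in~\(D_{Q_{p'}}\).
  We therefore have maps
  \begin{equation*}
    B_{j(p')}\to C^{J_{p}}\to D_{Q_{p'}}
  \end{equation*}
  whose composite sends \(y_{j(p')}\) to the image of~\(\eta\).
  Since \(\eta\in p'D\), the composite extends to~\(E_{p'}\).
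  This contradicts the choice of~\(Q_{p'}\),
  so \(W\) is not \(\lambda\)-regular.

  An ultrafilter that is not \(\aleph_{0}\)-regular is \(\omega_{1}\)-complete.
  Together with Lemma~\ref{lem:ultra}, this gives~\eqref{i:ctbl}.
  For~\eqref{i:inner}, we use a theorem of Donder~\cite{Donder88}:
  if no inner model has a measurable cardinal,
  then every uniform ultrafilter on a singular cardinal~\(\mu\) is \(\mu\)-regular.
  Take a singular \(\mu\geq\lambda\) of cofinality at least~\(\kappa\).
  The subsets of~\(\mu\) whose complement has size less than~\(\mu\)
  form a \(\kappa\)-complete filter.
  Every ultrafilter extending it is uniform, hence \(\lambda\)-regular.
\end{proof}

It remains to identify the good rings.
Goodness lets us solve large systems of equations
without losing faithful flatness.

\begin{lemma}\label{lem:sat}
  Let \(A\) be good and \(\nu\coloneqq\max(\lvert A\rvert,\aleph_{0})\).
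  There is a faithfully flat \(A\)-algebra~\(B\) with the following property.
  A system of at most~\(\nu^{+}\) polynomial equations over~\(B\)
  has a solution in~\(B\)
  as soon as each finite part has a solution
  in some \(B\)-algebra that is faithfully flat over~\(A\).
\end{lemma}

\begin{proof}
  We may take all unknowns from a fixed set of size~\(\nu^{+}\).
  Suppose that a system over a faithfully flat algebra~\(B'\)
  is finitely solvable in the sense of the statement.
  The \(B'\)-algebra it presents is then a filtered colimit of covers of~\(A\),
  so it maps to a faithfully flat \(A\)-algebra.
  Run through all systems over~\(B'\),
  solving in this way each one that is still finitely solvable when its turn comes.
  Take colimits at limit stages; they preserve faithful flatness.
  Starting from~\(A\), iterate this operation \(\nu^{++}\) times,
  and let \(B\) be the colimit.
  A finitely solvable system over~\(B\) lifts to some stage.
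  It is finitely solvable over all later stages, so it has been solved.
\end{proof}

For such~\(B\), the property applies in particular
to systems whose finite parts are solvable in~\(B\) itself.
Every \(t\in B\) has a square root,
since \(B[T]/\langle T^{2}-t\rangle\) is faithfully flat over~\(B\).
Moreover, \(B\) contains elements \((u_{\xi})_{\xi<\nu^{+}}\)
whose pairwise differences are units,
since \(B[T_{1},\dots,T_{m}][1/\prod_{i<j}(T_{i}-T_{j})]\)
is faithfully flat over~\(B\).

Call a submodule of~\(B^{n}\) \emph{definable}
if it is a coordinate projection of the kernel of a finite matrix over~\(B\).
Membership in it is thus expressed by finitely many equations with auxiliary unknowns.
Kernels and finitely generated submodules are definable.
So are finite sums and intersections of definable submodules,
and their images and preimages under scalars.
The following is a variant of Chase's lemma
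\cite[Theorem~1.2]{Chase62};
see \cite[Lemma~11]{HuisgenZimmermann00}
for the form that allows definable submodules.

\begin{lemma}\label{lem:dcc}
  Let \(A\), \(\nu\), and~\(B\) be as in Lemma~\ref{lem:sat},
  let \(K\) be a relation module of~\(A\), and put \(M\coloneqq KB\).
  Let \(\cH\) be a nonempty downward directed family
  of definable submodules of~\(M\).
  Then there are \(H_{0}\in\cH\) and a finitely generated \(N\subset K\)
  such that \(H_{0}\subset NB+H\) for all \(H\in\cH\).
\end{lemma}

\begin{proof}
  By flatness, \(M\) is a kernel, so it is definable.
  It is the directed union of the modules~\(NB\)
  with \(N\subset K\) finitely generated,
  and there are at most~\(\nu\) such~\(N\).

  We claim that there are \(H_{0}\in\cH\) and an integer~\(r\)
  with the following property:
  for each \(H\in\cH\) and each finite \(T\subset H_{0}\),
  some submodule \(L\subset M\) with \(r\)~generators satisfies \(T\subset L+H\).
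  If not, we can recursively choose
  \(H_{1}\supset H_{2}\supset\dotsb\) in~\(\cH\)
  and finite sets \(T_{j}\subset H_{j}\)
  such that \(T_{j}\not\subset L+H_{j+1}\)
  whenever \(L\subset M\) has \(j\)~generators.
  List the elements of \(T_{1},T_{2},\dotsc\) consecutively
  as \(h_{0},h_{1},\dotsc\),
  with \(T_{1},\dots,T_{j}\) occupying the indices below~\(d_{j}\).
  For each \(\xi<\nu^{+}\), consider the conditions
  \begin{equation*}
    y_{\xi}\in M,
    \qquad
    y_{\xi}\equiv\sum_{i<d_{j}}u_{\xi}^{i}h_{i}\pmod{H_{j+1}}
    \quad\text{for all \(j\geq1\).}
  \end{equation*}
  Finitely many of them are solved by a partial sum,
  so they have a common solution.
  By the pigeonhole principle,
  infinitely many~\(y_{\xi}\) lie in the same~\(NB\).
  Inverting a Vandermonde matrix of size~\(d_{j}\),
  we get \(T_{j}\subset NB+H_{j+1}\) for all~\(j\).
  This is a contradiction once \(j\) exceeds the number of generators of~\(N\),
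  and the claim follows.

  Suppose that the conclusion fails for this~\(H_{0}\).
  For each finitely generated \(N\subset K\),
  choose \(H_{N}\in\cH\) and \(h_{N}\in H_{0}\setminus(NB+H_{N})\).
  Consider the conditions
  \begin{equation*}
    m_{1},\dots,m_{r}\in M,
    \qquad
    h_{N}\in Bm_{1}+\dots+Bm_{r}+H_{N}
    \quad\text{for all~\(N\).}
  \end{equation*}
  They form a system of at most~\(\nu\) polynomial equations.
  Its finite parts are solvable by the claim and the directedness of~\(\cH\),
  so it has a solution.
  All the~\(m_{i}\) lie in some~\(NB\),
  which contradicts the choice of~\(h_{N}\).
\end{proof}

\begin{theorem}\label{thm:chase}
  Let \(A\) be a ring such that \(A_{\fq}\) is coherent
  for every prime ideal~\(\fq\) with \(\fq=\fq^{2}\).
  Then \(A\) is good if and only if it is coherent.
\end{theorem}

\begin{proof}
  One direction is Lemma~\ref{lem:ultra}.
  For the other, let \(A\) be any good ring
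  and \(K\) a relation module that is not finitely generated.
  We find a prime ideal \(\fq=\fq^{2}\)
  such that the relation module \(K_{\fq}\) of~\(A_{\fq}\)
  is not finitely generated.
  Take \(B\) and~\(M\) as in Lemma~\ref{lem:dcc}.
  The letter~\(N\), with or without decorations,
  denotes a finitely generated submodule of~\(K\).
  We establish four assertions:
  \begin{enumerate}
    \item\label{i:root}
      For each \(t\in B\), there is~\(N\) with \(tM\subset t^{2}M+NB\).
    \item\label{i:prime}
      There are a finitely generated ideal~\(\fa\) and a prime ideal~\(\fq\) of~\(A\)
      such that \(\overline{K}\coloneqq K/\fa K\) is not finitely generated,
      \(t\overline{K}\) lies in a finitely generated submodule of~\(\overline{K}\)
      for each \(t\in\fq\),
      and \(\overline{K}/s\overline{K}\) is finitely generated for each \(s\notin\fq\).
    \item\label{i:loc}
      \(\overline{K}_{\fq}\) is not finitely generated over~\(A_{\fq}\).
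    \item\label{i:idem}
      \(\fq=\fq^{2}\).
  \end{enumerate}

  For~\eqref{i:root},
  choose compatible roots \(t^{1/2^{j}}\) in~\(B\).
  Apply Lemma~\ref{lem:dcc} to the descending chain
  \(H_{j}\coloneqq t^{1-1/2^{j}}M\).
  We get~\(j\) and~\(N\) with
  \(H_{j}\subset NB+H_{j+1}=NB+t^{1/2^{j+1}}H_{j}\).
  Iterating this inclusion \(2^{j+2}\) times gives
  \(tM\subset H_{j}\subset NB+t^{2}M\).

  For~\eqref{i:prime},
  we first show that there is no infinite sequence \(t_{1},t_{2},\dotsc\) in~\(A\)
  such that, with \(\fa_{j}\coloneqq\langle t_{1},\dots,t_{j}\rangle\),
  \begin{equation}\label{eq:seq}
    t_{j}K\not\subset N+\fa_{j-1}K
    \quad\text{for all \(j\geq1\) and all~\(N\).}
  \end{equation}
  Given any sequence,
  choose~\(N_{j}\) for~\(t_{j}\) as in~\eqref{i:root}.
  Define a descending chain of definable submodules by \(H_{0}\coloneqq M\) and
  \begin{equation*}
    H_{j}\coloneqq\{m\in H_{j-1}\mid t_{j}m\in N_{j}B+\fa_{j-1}M\}.
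  \end{equation*}
  We check by induction that \(M=H_{j}+\fa_{j}M\).
  Let \(m\in H_{j-1}\).
  By the choice of~\(N_{j}\) and the inductive hypothesis,
  there is \(h\in H_{j-1}\) with
  \(t_{j}m\in t_{j}^{2}h+N_{j}B+\fa_{j-1}M\).
  Then \(m-t_{j}h\in H_{j}\), which completes the induction.
  Now Lemma~\ref{lem:dcc} gives \(j\geq1\) and~\(N\)
  with \(H_{j-1}\subset NB+H_{j}\).
  Hence
  \begin{equation*}
    t_{j}M
    \subset t_{j}H_{j-1}+\fa_{j-1}M
    \subset(N+N_{j})B+\fa_{j-1}M.
  \end{equation*}
  Intersecting with~\(A^{n}\), we see that \eqref{eq:seq} fails.

  It follows that there is a finitely generated ideal~\(\fa\)
  such that \(\overline{K}=K/\fa K\) is not finitely generated
  and each \(t\in A\) satisfies one of two conditions:
  \(t\overline{K}\) lies in a finitely generated submodule of~\(\overline{K}\),
  or \(\overline{K}/t\overline{K}\) is finitely generated.
  Indeed, otherwise we could start from \(\fa_{0}=0\)
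  and keep adjoining elements that satisfy neither,
  producing a sequence as in~\eqref{eq:seq}.
  No element satisfies both conditions,
  as \(\overline{K}\) is not finitely generated.
  The first condition defines an ideal~\(\fq\).
  The second defines a multiplicative set~\(S\), which contains~\(1\).
  So \(\fq=A\setminus S\) is prime.

  For~\eqref{i:loc},
  apply Lemma~\ref{lem:dcc} to the directed family \((sM+\fa M)_{s\in S}\).
  We get \(s_{0}\in S\) and~\(N\)
  with \(s_{0}K\subset N+sK+\fa K\) for all \(s\in S\).
  As \(\overline{K}/s_{0}\overline{K}\) is finitely generated,
  we may enlarge~\(N\) so that
  \begin{equation*}
    K=N+sK+\fa K
    \quad\text{for all \(s\in S\).}
  \end{equation*}
  Suppose that \(\overline{K}_{\fq}\) is finitely generated.
  Enlarging~\(N\) again,
  we may assume that each element of \(K/(N+\fa K)\)
  is killed by an element of~\(S\).
  Given \(k\in K\), consider the conditions
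  \begin{equation*}
    y\in M,
    \qquad
    k\in sBy+NB+\fa M
    \quad\text{for all \(s\in S\).}
  \end{equation*}
  Finitely many of them are solved
  by applying the previous display to the product of the elements~\(s\) involved.
  So they have a common solution~\(y\), which lies in some~\(N'B\).
  Choose \(s\in S\) with \(sN'\subset N+\fa K\).
  Then \(k\in NB+\fa M\), and hence \(k\in N+\fa K\).
  Thus \(\overline{K}\) is finitely generated, contrary to~\eqref{i:prime}.

  For~\eqref{i:idem},
  let \(t\in\fq\) and choose \(v\in B\) with \(v^{2}=t\).
  By~\eqref{i:root} applied to~\(v\) and by~\eqref{i:prime},
  there is~\(N\) with \(vM\subset(N+\fa K)B\).
  By~\eqref{i:loc},
  some \(k\in K\) has nonzero image in \((K/(N+\fa K))_{\fq}\),
  so \((N+\fa K:k)\subset\fq\).
  Flatness gives \(v\in(N+\fa K:k)B\subset\fq B\).
  Therefore \(t\in\fq^{2}B\cap A=\fq^{2}\).
\end{proof}

\begin{corollary}\label{cor:main}
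  Let \(A\) be a ring.
  Let \(A'\) be \(A[\varepsilon]/\langle\varepsilon^{2}\rangle\),
  or let \(A'=A\) if \(A\) satisfies the hypothesis of Theorem~\ref{thm:chase}.
  \begin{enumerate}
    \item
      \(A'\) is good if and only if \(A\) is coherent.
    \item
      If \(A\) is countable,
      then \(A'\) is \(\kappa\)-good
      if and only if \(A\) is coherent or \(\kappa\) is \(\omega_{1}\)-strongly compact.
    \item
      If no inner model has a measurable cardinal,
      then \(A'\) is \(\kappa\)-good for some~\(\kappa\)
      if and only if \(A\) is coherent.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Every prime ideal~\(\fq\) of \(A[\varepsilon]/\langle\varepsilon^{2}\rangle\)
  satisfies \(\varepsilon\in\fq\setminus\fq^{2}\).
  This ring is free of rank two over~\(A\),
  so it is coherent if and only if \(A\) is.
  Now combine Theorems~\ref{thm:dich} and~\ref{thm:chase}.
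\end{proof}

\begin{example}\label{ex:concrete}
  The countable domain
  \(A=\mathbb{Q}+t\overline{\mathbb{Q}}[t]\) is not coherent,
  since \((t:\sqrt{2}\,t)=t\overline{\mathbb{Q}}[t]\) is not finitely generated.
  An idempotent prime ideal of~\(A\)
  generates a proper idempotent ideal
  in the integral extension \(\overline{\mathbb{Q}}[t]\),
  so it is zero.
  Hence \(A\) is \(\kappa\)-good
  exactly when \(\kappa\) is \(\omega_{1}\)-strongly compact.
  By Lemma~\ref{lem:sheaf},
  an accessible sheaf cuts out the covers of this one ring
  if and only if an \(\omega_{1}\)-strongly compact cardinal exists.
\end{example}

\begin{remark}
  The conclusions of Example~\ref{ex:concrete} also hold
  for the square-zero extension \(A=\mathbb{F}_{2}\oplus V\)
  with \(V\) of countably infinite dimension.
  Here every reduced power of~\(A\) is a cover:
  it maps to an ultrapower \(\mathbb{F}_{2}\oplus V^{*}\),
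  which retracts onto~\(A\).
  So the reduced powers used in Theorem~\ref{thm:size}
  do not detect every failure of goodness,
  and the proof of Theorem~\ref{thm:chase} has to use other covers.
\end{remark}

\begin{remark}
  We do not know whether every good ring is coherent.
  By Theorem~\ref{thm:chase},
  a counterexample must fail to be coherent
  at an idempotent prime ideal.
  The theorem applies to all rings whose local rings are coherent,
  and to all local rings \((A,\mathfrak{m})\)
  with \(\bigcap_{n}\mathfrak{m}^{n}=0\).
  It does not settle the case of perfect rings of characteristic~\(p\),
  where every prime ideal is idempotent.
\end{remark}

\end{document}
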